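\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cyclic algorithms for polygon acquisition in three dimensions without a common orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic control laws that steer vehicles in space to a regular polygon have relied on an axis known to every vehicle. This paper removes that assumption. For every $N\ge3$, a static Lipschitz law is constructed under which $N$ identical agents, each measuring only its two ring neighbors in its own frame, converge exponentially from almost every initial state to a regular planar polygon of prescribed size. No memory, clock, leader or communication is used. The final polygon translates along its normal at a speed that can be made arbitrarily small. For $N\ge4$ this drift is shown to be necessary for exponential stability.
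\end{abstract}

\section{Introduction}
Many formation missions prescribe the shape and size of a group of vehicles and leave its position and attitude free. Cyclic control laws suit such missions, since each vehicle needs to observe only its neighbors on a ring.

Building on cyclic pursuit \cite{Pavone}, Ramirez and Slotine \cite{RS} used contraction theory to obtain convergence to regular polygons, including polygons of a prescribed size. Singh, Schmerling and Pavone \cite{Singh} refined the three-dimensional analysis and extended it to polyhedra. These laws rotate the measured displacements about an axis that the agents share, and \cite{RS} singles out this agreement as the information that makes its global result possible. The guarantee of Fathian et al.\ \cite{Fathian} for general shapes also rests on a shared axis, with some tolerance for misalignment.

Approaches that avoid a shared direction use other resources. In the plane, a common sense of rotation plays the role of the axis \cite{Lin}. The recent almost global law of Zhao, Wu and Garc\'ia de Marina \cite{ZWG} works on any connected graph, but is planar and uses internal states and messages. In space, the agents can estimate a common frame by communicating \cite{Lee}, or can sense more neighbors, as in affine formation control \cite{Zhao} and triangulated leader--follower schemes \cite{MMD}. Polygon shortening flows \cite{Chow,GL} use only the ring and need no frame, but they collapse the formation to a point.

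This paper shows that the ring measurements of \cite{RS} suffice without the axis. The agents share only the handedness of their frames. To our knowledge, this is the first almost global result for a polygon of prescribed size in space under these conditions. It is a feasibility result: the law is explicit, but its gains come from compactness arguments and are very widely separated.

The construction borrows several ideas. Its ingredients are linear polygon shortening \cite{Chow}, a discrete isoperimetric inequality \cite{FTT}, and a variant of the discrete smoke ring flow \cite{Hoffmann}. Lemma~\ref{lem:gage} is a local, spatial analogue of Gage's inequality \cite{Gage}. Averaging \cite{SVM}, cross terms in Lyapunov functions \cite{MM} and invariant cones \cite{HPS} are used in their standard roles.

Section~\ref{sec:back} fixes the notation and collects the averaging tools. Section~\ref{sec:iso} introduces a measure of shape error that each agent can estimate. Section~\ref{sec:main} gives the control law and proves the main theorem. Section~\ref{sec:nec} shows that the drift cannot be removed, and Section~\ref{sec:end} concludes.

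\section{Background}\label{sec:back}

\subsection{Notation}
Agent $i\in\mathbb Z/N$ has position $x_i\in\reals^3$ and dynamics $\dot x_i=u_i$. Let
\[
e_i=x_{i+1}-x_i,\qquad d_i=e_i+e_{i-1},\qquad k_i=e_i-e_{i-1}.
\]
Measuring the two neighbors is equivalent to measuring $(d_i,k_i)$. The space of configurations modulo translations is $X$, with norm $\|x\|^2=\sum|e_i|^2$ and unit sphere $\Sigma$. We call $x/\|x\|$ the direction of $x$, and extend scalar functions on $\Sigma$ by scale invariance. The set of regular convex planar $N$-gons of side $\rho$, with vertices in ring order, is $\M_\rho\subset X$.

\begin{definition}[Frame-free laws]
A law $u_i=U(d_i,k_i)$ is frame-free if $U(Od,Ok)=OU(d,k)$ for every rotation $O$. Each agent can then evaluate it in any right-handed frame.
\end{definition}

The set $\M_\rho$ is locally exponentially stable if $\operatorname{dist}(x(t),\M_\rho)\le Ce^{-ct}\operatorname{dist}(x(0),\M_\rho)$ for all nearby initial states, with fixed $C,c>0$.

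\subsection{Circulant matrices}
Define $(Jx)_i=d_i$ and $(Lx)_i=-k_i$. Let $j=\sqrt{-1}$ and $\omega=e^{2\pi j/N}$. On the Fourier mode $(\omega^{mi})_i$, the matrices $L$ and $J$ have eigenvalues $\lambda_m$ and $j\Omega_m$, where
\[
\lambda_m=4\sin^2(\pi m/N),\qquad \Omega_m=2\sin(2\pi m/N).
\]
Write $\lambda=\lambda_1$ and $\tau=\tan(\pi/N)$, so that $\tau^2=\lambda/(4-\lambda)$. The numbers
\[
h_m=\lambda_m-\tau\Omega_m=\frac{4\sin(\pi m/N)\sin(\pi(m-1)/N)}{\cos(\pi/N)}
\]
vanish for $m=0,1$ and are positive for $2\le m\le N-1$.

For $1\le m\le N/2$, let $X_m$ be the eigenspace of $L$ for $\lambda_m$, and let $\Sigma_m=\Sigma\cap X_m$. On $\Sigma$ put
\[
R=\sum|k_i|^2,\qquad D=\|(L-R)x\|^2 .
\]
Then $D$ vanishes exactly on the spheres $\Sigma_m$, where $R=\lambda_m$. Since $\sum|d_i|^2=4-R$,
\begin{equation}\label{eq:wirt}
\sum\big(|k_i|^2-\tau^2|d_i|^2\big)=\frac{4(R-\lambda)}{4-\lambda}\ge0 .
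\end{equation}

\subsection{Averaging}\label{sec:avg}
The closure of $\{e^{tJ}\}$ is a torus $\T$ of isometries of $X$ that commute with $L$. Using normalized Haar measure, define for a function $\phi$ and a vector field $F$
\[
\av\phi(x)=\int_\T\phi(Tx)\,dT,\qquad \bar F(x)=\int_\T T^{-1}F(Tx)\,dT .
\]
For continuous integrands, time averages along $e^{tJ}$ converge to these integrals uniformly on $\Sigma$.

Consider nonzero curves that satisfy
\begin{equation}\label{eq:slow}
\|\dot x-\Gamma Jx\|\le C_0\|x\|
\end{equation}
with $C_0$ fixed. For every continuous $\phi$ on $\Sigma$,
\begin{equation}\label{eq:avg}
\int_t^{t+1}(\phi-\av\phi)(x(s))\,ds\to0\quad\text{as }\Gamma\to\infty,
\end{equation}
uniformly over such curves. To see this, split the integral into intervals of length $t_0/\Gamma$ with $t_0$ large and fixed. On each one, the direction stays within $O(t_0/\Gamma)$ of an orbit of $e^{\Gamma tJ}$.

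We also use the classical averaging theorem \cite{SVM}. If $\dot x=\Gamma Jx+F(x)$ with $F$ Lipschitz, then $e^{-\Gamma tJ}x(t)$ converges as $\Gamma\to\infty$ to the solution of $\dot x=\bar F(x)$, uniformly for bounded times and initial states. Where $F$ is smooth, the same holds for the variational equation.

\begin{lemma}\label{lem:trap}
Let $W$ and $\Delta\ge0$ be continuous $\T$-invariant functions on a compact $\T$-invariant set $\mathcal K\subset\Sigma$. Suppose that $W$ takes finitely many values on $\{\Delta=0\}$. For every $r>0$ there is $\delta>0$, independent of $\Gamma$, with the following property. If a curve satisfies (\ref{eq:slow}), has direction in $\mathcal K$, and obeys
\[
W(x(t+1))-W(x(t))\le\delta-\int_t^{t+1}\Delta(x(s))\,ds
\]
for all large $t$, then its direction eventually stays within $r$ of $\{\Delta=0\}$.
\end{lemma}
The proof is in Appendix~\ref{app:trap}.

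\section{Isoperimetric approach to formation control}\label{sec:iso}
In the plane normal to the shared axis $n$, the constant-size law of \cite{RS} is a multiple of $k_i-\tau\,n\times d_i$. This is the descent direction of an isoperimetric deficit. We keep the deficit as a Lyapunov function and let the polygon define its own axis:
\[
A=\sum x_i\times x_{i+1},\qquad n=\frac{A}{|A|},\qquad V=1-\frac{2\tau|A|}{\|x\|^2}.
\]
Take $n$ vertical, and write $x_i$ as a horizontal part $\sum_m\hat z_m\omega^{mi}\in\mathbb C$ and a height $\zeta_i$. Then
\begin{equation}\label{eq:V}
\|x\|^2V=N\sum h_m|\hat z_m|^2+\sum(\zeta_{i+1}-\zeta_i)^2 .
\end{equation}
Hence $V\ge0$, with equality exactly on regular polygons. From $\dot A=\sum u_i\times d_i$ and $\frac{d}{dt}\|x\|^2=-2\sum u_i\cdot k_i$, we get
\begin{equation}\label{eq:Vdot}
\dot V=-\frac2{\|x\|^2}\sum u_i\cdot G_i,\qquad G_i=(1-V)k_i-\tau\,n\times d_i .
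\end{equation}

No agent knows $n$ or $V$. From its measurement $(d,k)\neq0$ it can compute
\[
S=|d|^2+|k|^2,\qquad \alpha=\frac{|k|^2-\tau^2|d|^2}{S},\qquad \beta=\frac{k\cdot d}{S},\qquad p=\alpha^2+\beta^2 .
\]
A subscript $i$ denotes evaluation at agent $i$. Note that
\begin{equation}\label{eq:S}
S_i=2|e_i|^2+2|e_{i-1}|^2,\qquad S_i\beta_i=|e_i|^2-|e_{i-1}|^2 .
\end{equation}
Thus $p_i=0$ means that agent $i$ sees two equal edges with turning angle $2\pi/N$. For $0<\epsilon\le1/6$ define
\[
f=\alpha k+\beta d,\qquad v=k+\epsilon f,\qquad a=v\cdot k,\qquad y=1-\frac{\tau|d\times v|}{a}.
\]
Since $\alpha\ge-3$, we have $a\ge|k|^2/2$. The quantity $y$ is the agent's estimate of $V$. It is used only for small $p$, where it is smooth. Expanding $|d\times k|^2=|d|^2|k|^2-(k\cdot d)^2$ gives
\begin{equation}\label{eq:y}
|k|^2-\tau|d\times k|=S\big(\tfrac12\alpha+O(p)\big),\qquad ay=S\big(\tfrac12\alpha+O(p)\big).
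\end{equation}

Let $x_i^*=\omega^i$ be the horizontal reference polygon, with normal $n^*$. Infinitesimal similarities of $x^*$ span the horizontal modes $0,1$ and the vertical modes $0,\pm1$. By the inverse function theorem, an orientation-preserving similarity takes each configuration with small $V$ to a locally unique \emph{normal form}
\[
x_i=x_i^*+\xi_i+\zeta_in^*,\qquad \xi_i=\sum_{m=2}^{N-1}\hat\xi_m\omega^{mi},\qquad \zeta_i=\sum_{m=2}^{N-2}\hat\zeta_m\omega^{mi}\in\reals .
\]
With $P=(\sum p_i)^{1/2}$, these coordinates satisfy
\begin{equation}\label{eq:comp}
V\asymp|\xi|^2+|\zeta|^2,\qquad P\le C\sqrt V,\qquad |\xi|\le C(P+V).
\end{equation}
The first relation follows from (\ref{eq:V}), because $n-n^*=O(|\xi||\zeta|)$. For the others, note that when $\zeta=0$ the vector $k_i-\tau jd_i=-\sum h_m\hat\xi_m\omega^{mi}$ has length comparable to $\sqrt{p_i}$, while $\zeta$ changes $\alpha_i$ and $\beta_i$ by $O(|\zeta|^2)$. The last fact is the main difficulty: departures from planarity are invisible to the agents at first order.

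\begin{lemma}[Local estimates of the deficit]\label{lem:gage}
There are $V_0,c>0$, depending only on $N$ and $\epsilon$, and a function $\hat V$ with $V/2\le\hat V\le V$, such that every normal form with $V\le V_0$ satisfies
\begin{equation}\label{eq:gage}
v_i\cdot G_i\ge a_i(y_i-\hat V)\quad\text{for all }i,\qquad \sum a_i(y_i-\hat V)\ge cV .
\end{equation}
\end{lemma}
The proof is an eigenvalue computation, given in Appendix~\ref{app:gage}. We decrease $V_0$ so that $p_i^2\le\hat V$, $a_i\ge c$ and $|d_i|^2>S_i/8$ also hold when $V\le V_0$.

\section{Cyclic controllers without a common orientation}\label{sec:main}

\subsection{Control law and main result}
For small $\eta>0$, set $\chi_0(0)=0$ and
\[
\chi_0(s)=\Big(\frac{\log\eta}{\log s}\Big)^{\eta}\quad(0<s<\eta),\qquad \chi_0(s)=1\quad(s\ge\eta).
\]
Define $K>1/\eta$ by $\chi_0(1/K)=\eta$, and let $\chi(s)=\min\{\chi_0(s),Ks\}$. The function $\chi$ is nondecreasing and Lipschitz. It equals $Ks$ near zero, equals $1$ on $[\eta,\infty)$, and differs from $\chi_0$ by at most $\eta$.

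The control law is $U(0,0)=0$ and otherwise
\begin{equation}\label{eq:law}
U(d,k)=\mu\,v+\nu\,q+(\psi+\Theta)\,d+\gamma\,g\,k ,
\end{equation}
where $\epsilon,\nu,\eta,\Gamma,M,\gamma$ are positive gains, $s_+=\max\{s,0\}$, and
\begin{align*}
\mu&=\begin{cases}\chi(\max\{y,p^2\}),&p^2<\eta,\\ 1,&p^2\ge\eta,\end{cases}
&q&=\frac{\sqrt S\;d\times k}{\max\{|d|^2,S/8\}},\\
\psi&=\operatorname{sign}(\beta)\min\{M|\beta|,(\eta^{1/4}-p)_+\},
&g&=\frac{S-4\rho^2}{S+4\rho^2},\\
\Theta&=\min\{\Gamma,\ \gamma(\log(\rho^2/S))_+\}.
\end{align*}
The term $\mu v$ rounds the polygon while shrinking it, and $\mu$ halts the shrinking as the shape becomes regular. The drift $\nu q$ converts departures from planarity into visible errors. The term $\psi d$ equalizes the edges, and $\gamma gk$ sets the size. The circulation $\Theta d$ acts only at small scales, where it makes the agents' measurements alike on average.

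The law is frame-free. It is also globally Lipschitz: $\mu v$, $q$ and $\psi d$ are homogeneous of degree one and Lipschitz on $S=1$, while $\Theta$ and $g$ are bounded Lipschitz functions of $\log S$.

\begin{theorem}[Almost global convergence to a regular formation of a desired size]\label{thm:main}
Let $N\ge3$ and $\rho>0$. Choose $\epsilon,\nu,\eta,1/\Gamma,1/M,\gamma$ in this order, each sufficiently small in terms of $N$ and its predecessors. Then, under (\ref{eq:law}):
\begin{enumerate}
\item $\M_\rho$ is locally exponentially stable.
\item From every initial state outside a closed set of Lebesgue measure zero, the relative positions converge exponentially to those of a fixed polygon in $\M_\rho$.
\item Along each such trajectory, all velocities converge exponentially to $2\nu\rho\tan(\pi/N)\,n$, where $n$ is the normal of that polygon.
\end{enumerate}
\end{theorem}

The proof first shows that every trajectory entering $\{V<V_0\}$ converges, and then that almost every trajectory enters this set. Below, $c,C>0$ depend only on $N$ and $\epsilon$. Constants $C'$ may also depend on $\nu,\eta,\Gamma$, but not on $M$ or $\gamma$.

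\subsection{Convergence from nearly regular shapes}

\begin{lemma}\label{lem:local}
The set $\{V<V_0\}$ is forward invariant. On it, $V(t)\le C_1e^{-c_1t}V(0)$, with $C_1,c_1>0$ independent of the initial state, including its size.
\end{lemma}

\begin{proof}
We compute in normal form. The only coefficients that depend on the true size are $\Theta_i\in[0,\Gamma]$ and $g_i\in[-1,1]$. At every size they satisfy
\begin{equation}\label{eq:coef}
|\Theta_i-\Theta_1|\le C\gamma\sqrt V,\qquad |g_i-g_1|\le C\sqrt V .
\end{equation}

\emph{Step 1: the derivative of $V$.} We have $\mu_i=\chi(\max\{y_i,p_i^2\})$ and $p_i^2\le\hat V$. Since $\chi$ is monotone, every term of
\[
\mathcal D=\sum a_i\big(\mu_i-\chi(\hat V)\big)(y_i-\hat V)
\]
is nonnegative. Lemma~\ref{lem:gage} gives $\sum\mu_iv_i\cdot G_i\ge\mathcal D+c\chi(\hat V)V$.

For the drift, $q_i\cdot k_i=0$ and $\sum k_i=0$ give
\[
\sum q_i\cdot G_i=\tau\sum\Big[(\sqrt{S_i}-\sqrt{S_1})\,n\cdot k_i-\frac{S_i^{3/2}\beta_i}{|d_i|^2}\,n\cdot d_i\Big].
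\]
Both $n\cdot k_i$ and $n\cdot d_i$ are $O(\sqrt V)$. By (\ref{eq:S}), the sum is therefore $O(\sqrt V\sum|\beta_i|)$.

Next, $d_i\cdot G_i=(1-V)S_i\beta_i$ and $\sum S_i\beta_i=0$. The $\psi$ term thus contributes at least $c\sum|\psi_i\beta_i|$, and by (\ref{eq:coef}) the $\Theta$ term contributes $O(\gamma V)$. Finally, $g_ik_i=-\lambda g_1x_i+O(\sqrt V)$, $G_i=O(\sqrt V)$, and $\sum x_i\cdot G_i=0$ by scale invariance. So the size term also contributes $O(\gamma V)$. From (\ref{eq:Vdot}),
\[
\dot V\le-c\chi(\hat V)V-c\mathcal D-c\sum|\psi_i\beta_i|+C\nu\sqrt V\sum|\beta_i|+C\gamma V .
\]

If $\hat V\ge\eta$, then $\chi(\hat V)=1$, and $\dot V\le-cV/2$ for small $\nu$ and $\gamma$.

If $\hat V\le\eta$, then $V\le2\eta$, and for small $\eta$
\[
|\psi_i|\ge\min\{M|\beta_i|,\eta^{1/4}/2\}\ge|\beta_i| .
\]
It follows that $C\nu\sqrt V|\beta_i|-\frac c2|\psi_i\beta_i|=O(V/M)$ from above. Indeed, we complete the square when the minimum is $M|\beta_i|$, and otherwise the expression is nonpositive because $\sqrt V\le\sqrt{2\eta}$. Hence
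\begin{equation}\label{eq:V1}
\dot V\le-c\chi(V/2)V-c\mathcal D-c\sum\beta_i^2+C(M^{-1}+\gamma)V .
\end{equation}

Choose $V_1\le\eta$ so small that, for $V\le V_1$, all the arguments of $\chi$ lie in its linear range. Let $Y=\max_i(y_i-\hat V)$. The second inequality in (\ref{eq:gage}) gives $Y\ge0$ and $|y_i-\hat V|\le CY$ for all $i$. The maximizing index gives $\mathcal D\ge cKY^2\ge cY^2$, and (\ref{eq:y}) gives $|\alpha_i|\le C(Y+V)$. Therefore
\begin{equation}\label{eq:V2}
\dot V\le-cP^2+CV^2+C(M^{-1}+\gamma)V\qquad(V\le V_1).
\end{equation}

\emph{Step 2: a cross term.} Let $H=\sum\zeta_i\,x_i^*\cdot\xi_i$, extended to be invariant under orientation-preserving similarities. The sequence $(\zeta_ix_i^*)_i$ contains only horizontal modes $3,\dots,N-1$, so it is orthogonal to the infinitesimal similarities of $x^*$. Consequently
\[
\nabla_iH=\zeta_ix_i^*+O(|\xi|)\,n^*+O(V).
\]
In particular, $d_i\cdot\nabla_iH=O(V)$. By reflection symmetry this smooth function is odd in $\zeta$, so it is in fact $O(|\xi|\sqrt V+V^{3/2})$. Its coefficient in $\dot H$ satisfies $|\psi_i+\Theta_i|\le1+\Gamma$.

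We also have $\mu_i\le C'(P+V)$ for $V\le V_1$. The size term contributes $O(\gamma V)$ to $\dot H$, as in Step 1.

For the drift, $q_i=q^*n^*+O(\sqrt V)$ with a constant $q^*>0$. Expanding $q_i\cdot k_i=0$ gives
\[
x_i^*\cdot q_i=-\frac{q^*}{\lambda}(L\zeta)_i+O(V).
\]
Since $\sum\nabla_iH=0$,
\[
\sum q_i\cdot\nabla_iH=\sum(q_i-q^*n^*)\cdot\nabla_iH=-\frac{q^*}\lambda\,\zeta^\top L\zeta+O(|\xi|\sqrt V+V^{3/2}).
\]
Adding these contributions and using (\ref{eq:comp}),
\begin{equation}\label{eq:H}
\dot H\le-c\nu V+C'(P\sqrt V+V^{3/2})+C\gamma V\qquad(V\le V_1).
\end{equation}

\emph{Step 3: choice of $M$ and $\gamma$.} Let $W=V+\kappa H$ with $0<\kappa\le1$. By (\ref{eq:V2}) and (\ref{eq:H}),
\[
\dot W\le-cP^2+\kappa C'P\sqrt V-c\kappa\nu V+C'V^{3/2}+C(M^{-1}+\gamma)V .
\]
Take $\kappa$ so small that $V/2\le W\le2V$ and the first three terms sum to at most $-c\kappa\nu V/2$. Decrease $V_1$ until $C'\sqrt{V_1}\le c\kappa\nu/8$. Neither choice depends on $M$ or $\gamma$.

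Now take $M^{-1}$ and $\gamma$ small. Then $\dot W\le-c\kappa\nu V/4$ for $V\le V_1$. By Step 1, and in particular (\ref{eq:V1}), $\dot V/V$ is at most a negative constant for $V_1\le V\le V_0$. These two inequalities prove the lemma.
\end{proof}

To control the size, let $\sigma=\log\big(\|x\|/(\sqrt N\rho)\big)$. On $\{V<V_0\}$ we have $g_i=\tanh\sigma+O(\sqrt V)$, while $\mu_i$ and $\beta_i$ are $O(\sqrt V)$. Here the constants may depend on all the gains. Hence
\[
\dot\sigma=-\|x\|^{-2}\sum u_i\cdot k_i=-\gamma\lambda\tanh\sigma+O(\sqrt V).
\]
The forcing decays exponentially, so $\sigma$ stays bounded and then tends to zero exponentially. Near $\M_\rho$, the distance to $\M_\rho$ is comparable to $\sqrt V+|\sigma|$. This proves the first claim of Theorem~\ref{thm:main}.

On $\M_\rho$, every agent has velocity $\nu q_i=2\nu\rho\tau n$. Since $U$ is Lipschitz, the relative velocities decay exponentially. The convergence statements in the second and third claims therefore hold for every trajectory that enters $\{V<V_0\}$.

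\subsection{Convergence from almost every initial state}
Call a nonzero trajectory \emph{bad} if it never enters $\{V<V_0\}$.

\begin{lemma}\label{lem:shrink}
For small $\eta$ and $\gamma$, every bad trajectory tends to zero in $X$.
\end{lemma}
\begin{proof}
By (\ref{eq:S}), both $S_i$ and $S_{i+1}$ lie between $2|e_i|^2$ and $2\|x\|^2$. Hence
\[
\Big|\sum\Theta_i\,d_i\cdot k_i\Big|=\Big|\sum|e_i|^2(\Theta_i-\Theta_{i+1})\Big|\le\gamma\sum|e_i|^2\log\frac{\|x\|^2}{|e_i|^2}\le C\gamma\|x\|^2 .
\]
Since $q_i\cdot k_i=0$ and $\psi_i\,d_i\cdot k_i\ge0$, we obtain
\[
\tfrac d{dt}\|x\|^2\le-\sum\mu_i|k_i|^2+C\gamma\|x\|^2 .
\]
It suffices to show that $\sum\mu_i|k_i|^2\ge c$ on $\Sigma\cap\{V\ge V_0\}$ for all small $\eta$.

If this fails, compactness gives a point of that set at which each $i$ has $k_i=0$ or $p_i=0$. All terms in (\ref{eq:wirt}) are then nonpositive. So they all vanish, and $x\in X_1$. On $\Sigma_1$ no $S_i$ vanishes, hence $p_i=0$ and $\tau|d_i\times k_i|=|k_i|^2$ for every $i$. Also $d_i\times k_i=2\lambda A/N$ on $X_1$. Summing over $i$ gives $V=0$, a contradiction.
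\end{proof}

A bad trajectory thus eventually has $\Theta_i=\Gamma$ for all $i$. From then on,
\begin{equation}\label{eq:fast}
\dot x=\Gamma Jx+F_\eta(x)+O\big((\nu+\eta^{1/4}+\gamma)\|x\|\big),\qquad F_\eta=(\mu_iv_i)_i ,
\end{equation}
and (\ref{eq:slow}) holds with $C_0$ depending only on $N$. Let $F=(v_i)_i=-Lx+\epsilon f$ be the field obtained by replacing each $\mu_i$ with $1$.

With $\epsilon$ fixed, we write $o(1)$ for a term that is uniformly as small as desired once $\nu,\eta,\gamma$ are small and $\Gamma$ is large in terms of $\eta$. By (\ref{eq:avg}), every smooth $\T$-invariant function $W$ of the direction satisfies
\begin{equation}\label{eq:step}
W(x(t+1))-W(x(t))=\int_t^{t+1}\av{dW\,F_\eta}(x(s))\,ds+o(1).
\end{equation}

\begin{lemma}[Averaged motion on an eigenspace]\label{lem:mode}
The field $\bar f$ maps each $X_m$ into itself. For $m<N/2$, write a point of $X_m$, in suitable axes, as
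\[
x_i=(\ell_1\cos\phi_i,\ \ell_2\sin\phi_i,\ 0),\qquad\phi_i=2\pi mi/N+\phi_0,\qquad \ell_1\ge\ell_2\ge0 .
\]
The flow of $\bar F$ fixes the axes and $\phi_0$. It satisfies $\frac d{dt}(\ell_2/\ell_1)=\epsilon\,b\,\ell_2/\ell_1$, where $b>0$ if $\ell_1>\ell_2$ and $b=0$ if $\ell_1=\ell_2$.
\end{lemma}
\begin{proof}
If $m=N/2$, then $d_i=0$ and $f_i=k_i$, and the claim is clear. Otherwise $e^{tJ}$ adds $\Omega_mt$ to the phase, and $f_i$ is a smooth periodic function of $\phi_i$. Its $l$th harmonic survives averaging only if $\Omega_{lm}=l\Omega_m$. Since $|\sin l\theta|<|l\sin\theta|$ for $|l|\ge2$ and $\sin\theta\ne0$, only $l=\pm1$ and a translation survive.

The function $\alpha$ is even in $\phi$ and $\beta$ is odd. The first harmonics therefore preserve the stated form, and give
\[
\frac{\dot\ell_1}{\ell_1}=-\lambda_m-\epsilon\av{2\lambda_m\alpha\cos^2\phi+\Omega_m\beta\sin2\phi},
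\]
\[
\frac{\dot\ell_2}{\ell_2}=-\lambda_m-\epsilon\av{2\lambda_m\alpha\sin^2\phi-\Omega_m\beta\sin2\phi},
\]
with averages over $\phi$. Thus $b=2\av{\lambda_m\alpha\cos2\phi+\Omega_m\beta\sin2\phi}$.

If $\ell_1>\ell_2$, then $|k|/|d|$, and with it $\alpha$, increases with $\cos2\phi$. Moreover $S\beta=\frac12\lambda_m\Omega_m(\ell_1^2-\ell_2^2)\sin2\phi$. Hence $b>0$. If $\ell_1=\ell_2$, then $\alpha$ is constant and $\beta=0$, so $b=0$.
\end{proof}

The slow variation of $\chi_0$ makes each gain $\mu_i$ nearly constant along the circulation. For $x\in\Sigma$ put
\[
\bar p_i=\frac{\max_{\T x}p_iS_i^2}{\max_{\T x}S_i^2},\qquad \bar\mu_i=\chi_0(\bar p_i).
\]
Here $p_iS_i^2$ is a polynomial in $x$. The denominator is positive, because if two consecutive edges vanish identically along $\dot e_i=e_{i+1}-e_{i-1}$, then all edges vanish.

\begin{lemma}\label{lem:const}
As $\eta\to0$, $\av{|\mu_i-\bar\mu_i|}\to0$ uniformly on $\Sigma$.
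\end{lemma}
\begin{proof}
As functions of $T\in\T$, the values of $p_iS_i^2$ and $S_i^2$ at $Tx$ belong to a fixed finite-dimensional space of analytic functions. Given $\delta>0$, there is $s\in(0,1)$ such that each member $\phi$ of this space satisfies $|\phi|\ge s\max|\phi|$ outside a set of measure $\delta$. Otherwise a limit of normalized members would be a nonzero analytic function with a zero set of positive measure. Hence $s\bar p_i\le p_i\le\bar p_i/s$ outside a set of measure $2\delta$, and we work outside that set.

If $\bar p_i>s^2$, then $\mu_i=\bar\mu_i=1$ for small $\eta$. Otherwise $\bar p_i^{\,2}\le p_i\le\bar p_i^{\,1/2}$. For small $\eta$, (\ref{eq:y}) gives $\chi_0(p_i^2)-\eta\le\mu_i\le\chi_0(p_i^{1/4})$. So $\mu_i$ and $\bar\mu_i$ both lie in
\[
\big[\chi_0(\bar p_i^{\,4})-\eta,\ \chi_0(\bar p_i^{\,1/8})\big].
\]
Since $\chi_0(t^{32})\ge32^{-\eta}\chi_0(t)$, this interval has length $O(\eta)$. As $\delta$ is arbitrary, the lemma follows.
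\end{proof}

\begin{lemma}[Averaged dissipation]\label{lem:diss}
For small $\epsilon$, $\av{dR\,F_\eta}\le-D/N+o(1)$ on $\Sigma$.
\end{lemma}
\begin{proof}
On $\Sigma$, $dR(u)=-2\sum u_i\cdot((L-R)k)_i$. Put $B_i=k_i\cdot((L-R)k)_i$, so that $\sum B_i=D$. Since $(1-\mu_i)f_i=O(\eta^{1/4})$, Lemma~\ref{lem:const} gives
\begin{equation}\label{eq:dR}
\av{dR\,F_\eta}=-2D+2\sum(1-\bar\mu_i)\av{B_i}+\epsilon\,dR\,\bar f+o(1).
\end{equation}

We first bound $dR\,\bar f$. At a small distance $s$ from $\Sigma_m$, we have $D\asymp s^2$. The gradient $2(L-R)x$ has a component $O(s^2)$ in $X_m$ and a component $O(s)$ orthogonal to it. By Lemma~\ref{lem:mode} and Lipschitz continuity, the component of $\bar f$ orthogonal to $X_m$ is $O(s)$. Hence $|dR\,\bar f|\le C_ND$ on $\Sigma$, with $C_N$ depending only on $N$. We require $\epsilon C_N\le1/N$.

Along $\dot x=Jx$,
\[
\tfrac12\tfrac d{dt}|k_i|^2=k_i\cdot k_{i+1}-k_{i-1}\cdot k_i ,
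\]
and the same identity holds for $e_i$. Derivatives have zero average, so $\av{k_i\cdot k_{i+1}}$ and $\av{e_i\cdot e_{i+1}}$ do not depend on $i$. The latter equals $(2-R)/(2N)$. Writing $E_i=\av{|k_i|^2}$ and using $|d_i|^2=|k_i|^2+4e_{i-1}\cdot e_i$, we find
\begin{align*}
\av{B_i}&=D/N+(2-R)(E_i-R/N),\\
\tfrac12(4-\lambda)\av{S_i\alpha_i}&=(2-\lambda)E_i-\lambda(2-R)/N .
\end{align*}
We claim that $\av{S_i\alpha_i}=0$ implies $\av{B_i}\le D/N$.
\begin{itemize}
\item If $N\ge5$, then $\lambda<2$. The second identity gives $R\le2$ and $E_i-R/N=2(\lambda-R)/(N(2-\lambda))\le0$.
\item If $N=4$, then $\lambda=2$, and the second identity gives $R=2$.
\item If $N=3$, then $L=R=3$ on $X$, and $B_i=D=0$.
\end{itemize}

If $\bar\mu_i<1$, then $\bar p_i<\eta$, so $\av{S_i\alpha_i}=O(\sqrt\eta)$. The claim and compactness then give $\av{B_i}\le D/N+o(1)$. If $\bar\mu_i<1$ for all $N$ agents, (\ref{eq:wirt}) gives $R-\lambda=o(1)$ and hence $D=o(1)$. In every case,
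\[
\sum(1-\bar\mu_i)\av{B_i}\le(1-1/N)D+o(1).
\]
Substituting in (\ref{eq:dR}) proves the lemma.
\end{proof}

The following finitely many subsets of $\Sigma$ will be called \emph{saddles}:
\begin{itemize}
\item the segments $\ell_2=0$ in $\Sigma_m$, for $1\le m<N/2$;
\item the circles $\ell_1=\ell_2$ in $\Sigma_m$, for $2\le m<N/2$;
\item the sphere $\Sigma_{N/2}$, if $N$ is even.
\end{itemize}
Each is a single orbit of $SO(3)\times\T$, and hence a compact submanifold. On each of them $S_i>0$ and $p_i>0$ for all $i$. Indeed, $d_i$ and $k_i$ are parallel in the first and third cases, and $\alpha_i>0$ in the second.

\begin{lemma}\label{lem:saddle}
Let $\epsilon$ be small and let $\OO$ be a saddle. There is $r>0$, depending only on $N$ and $\epsilon$, such that the following holds for small $\nu,\eta,\gamma$ and large $\Gamma$. The set $\mathcal B$ of initial states whose trajectories have all $\Theta_i=\Gamma$ and direction within $r$ of $\OO$, for all $t\ge0$, has measure zero.
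\end{lemma}
\begin{proof}
Near $\OO$ we have $\mu_i=1$ and $\psi_i=0$. So the field is $\Gamma Jx+F(x)$, with $F$ smooth there, plus a term with Lipschitz constant $O(\nu+\gamma)$.

By Lemma~\ref{lem:mode}, $\bar F(x)=-s_0x$ on the cone over $\OO$, for a constant $s_0$. For $z\in\OO$, the matrix $\mathcal A_z=\partial\bar F/\partial x\,(z)+s_0I$ therefore vanishes on the tangent space of that cone. It also has an eigenvalue with positive real part. For $m=1$ this is the eigenvalue $\epsilon b$ from Lemma~\ref{lem:mode}. For $m\ge2$ it exists because $\mathcal A_z=\lambda_mI-L+O(\epsilon)$.

Choose $\theta>0$ below all the positive real parts, so that $\mathcal A_z-\theta I$ is hyperbolic. Split $w=w^u+w^s$ into its unstable and stable parts, and set
\[
Q_z(w)=\int_{-\infty}^0\|e^{t(\mathcal A_z-\theta I)}w^u\|^2dt-\int_0^\infty\|e^{t(\mathcal A_z-\theta I)}w^s\|^2dt .
\]
These forms are continuous in $z$ and equivariant under $SO(3)\times\T$. Each has a positive direction, is negative definite on the tangent space of the cone, and satisfies
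\begin{equation}\label{eq:cone}
Q_z(e^{\mathcal A_z}w)\ge e^{2\theta}Q_z(w)+c\|w\|^2 .
\end{equation}

Take two trajectories $x$ and $x+w$ that start in $\mathcal B$. Let $\mathcal Q=Q_{z(x)}(w)/\|x\|^2$, where $z(x)$ is the point of $\OO$ nearest to the direction of $x$. Suppose that $\|w\|\le r'\|x\|$ at time $t$. By the averaging theorem and its variational version,
\[
e^{-\Gamma J}\frac{x(t+1)}{\|x(t)\|}\approx e^{-s_0}z,\qquad e^{-\Gamma J}\frac{w(t+1)}{\|w(t)\|}\approx e^{-s_0}e^{\mathcal A_z}\frac{w(t)}{\|w(t)\|},
\]
where $z=z(x(t))$. The errors tend to zero uniformly with $r,r',\nu,\gamma$ and $1/\Gamma$. The last term of (\ref{eq:cone}) absorbs them, so $\mathcal Q(t+1)\ge e^{2\theta}\mathcal Q(t)$.

Suppose that initially $\|w\|\le r'\|x\|$ and $\mathcal Q>0$. Then $\mathcal Q$ grows geometrically until the first integer time at which $\|w\|/\|x\|>r'$. At that time $\mathcal Q>0$, and $\|w\|/\|x\|\le Cr'$ because $e^{\Gamma tJ}$ is an isometry. Both directions are within $r$ of $\OO$, so $w/\|w\|$ is within $O(r'+r/r')$ of the tangent space of the cone. If $r'$ is small and $r\ll r'$, this forces $\mathcal Q<0$, a contradiction.

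Thus $\mathcal Q\le0$ for all nearby pairs in $\mathcal B$. Near any of its points, $\mathcal B$ meets each line in a fixed positive direction of $Q$ at most once. Since $\mathcal B$ is closed in $X\setminus\{0\}$, Fubini's theorem shows that it has measure zero.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Fix $r$ so that Lemma~\ref{lem:saddle} applies to every saddle and the $r$-neighborhood of the regular polygons in $\Sigma$ lies in $\{V<V_0\}$. Consider a bad trajectory, which by Lemma~\ref{lem:shrink} eventually obeys (\ref{eq:fast}).

Let $r_1\le r$ be small. By (\ref{eq:step}) and Lemma~\ref{lem:diss}, Lemma~\ref{lem:trap} applies with $W=R$ and $\Delta=D/N$. So, once the $o(1)$ terms are small enough, the direction eventually stays within $r_1$ of a single $\Sigma_m$. If $m=N/2$, it stays within $r$ of a saddle.

Suppose $m<N/2$. On $\Sigma_m$, $\bar p_i=0$ forces $\ell_1=\ell_2$ and $h_m=0$, that is, a regular polygon. For small $r_1$, the numbers $\bar p_i$ are therefore bounded below on the part of the $r_1$-neighborhood of $\Sigma_m$ where $V\ge V_0$. There $\bar\mu_i=1$ for small $\eta$, and Lemma~\ref{lem:const} gives $\bar F_\eta=\bar F+o(1)$.

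Let $\mathcal K$ be the closed $\frac12$-neighborhood of $\Sigma_m$ in $\Sigma$. Define
\[
Z=\Big(\frac{\ell_1^2-\ell_2^2}{\ell_1^2+\ell_2^2}\Big)^2,\qquad \Delta=-dZ\,\bar F
\]
on $\Sigma_m$, and extend them to $\mathcal K$ through the normalized $X_m$ component. Both are smooth and $\T$-invariant. By Lemma~\ref{lem:mode}, $\Delta\ge0$, with equality exactly where $Z\in\{0,1\}$. Along the trajectory,
\[
\av{dZ\,F_\eta}=-\Delta+O(r_1)+o(1).
\]
Choose $r_1$ small first, and then the gains. Lemma~\ref{lem:trap} with $W=Z$ shows that the direction eventually stays within $r$ of the circles or of the segments of $\Sigma_m$. The circles of $\Sigma_1$ are the regular polygons, and are excluded because the trajectory is bad.

Hence every bad trajectory lies, at some integer time, in one of the null sets of Lemma~\ref{lem:saddle}. The flow maps are bi-Lipschitz, so the bad initial states form a null set. Together with $0$ they form a closed set, since entering $\{V<V_0\}$ is an open condition. All other trajectories converge as claimed, by the previous subsection.
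\end{proof}

\subsection{Extension to second order systems}
The sliding variable construction of \cite{RS} carries over. Let $\ddot x_i=u_i$ and $s_i=x_i+\dot x_i/k_d$ with $k_d>0$. Apply
\[
u_i=k_d\big[U\big((Js)_i,-(Ls)_i\big)-\dot x_i\big].
\]
Each agent now also needs its own velocity and its neighbors' relative velocities, still in its own frame. The variables $s_i$ obey the first order closed loop, and $\dot x_i=k_d(s_i-x_i)$ is a stable filter with unit static gain. The convergence statements of Theorem~\ref{thm:main} therefore hold for almost all initial positions and velocities.

\section{Necessity of the drift}\label{sec:nec}
Some exceptional initial states are unavoidable. Under any locally Lipschitz frame-free law, a collinear configuration stays collinear, because the rotations about its line fix it. The next result shows that the final motion and the common handedness are also required.

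\begin{proposition}
Let $N\ge4$. Consider a locally Lipschitz frame-free law in dimension at least three for which $\M_\rho$ is locally exponentially stable. Then, on $\M_\rho$, the velocity has a nonzero component normal to the plane of the polygon. In particular, the dimension is exactly three and the law is not equivariant under reflections.
\end{proposition}
\begin{proof}
By equivariance, $U=b_1d+b_2k+U^\perp$ on $\M_\rho$, where $b_1,b_2$ are constants and $U^\perp$ is normal to the polygon. Invariance of $\M_\rho$ forces $b_2=0$. Suppose that $U^\perp=0$.

Take $x^\circ\in\M_\rho$ and a unit vector $w\in X_2$ whose entries are normal to the plane of $x^\circ$. Let $\tilde x(t)=e^{b_1tJ}(x^\circ+\delta w)$. The polygon $e^{b_1tJ}x^\circ$ rotates in its plane, and $\M_\rho\subset X_1$. So $\tilde x(t)$ is at distance exactly $\delta$ from $\M_\rho$ for all $t$.

Along $\tilde x$, the Gram matrix of $(d_i,k_i)$ differs from its value on $\M_\rho$ by $O(\delta^2)$. Each such pair is therefore within $O(\delta^2)$ of a pair occurring on $\M_\rho$, and $U(d_i,k_i)=b_1d_i+O(\delta^2)$. By Gronwall's inequality, the true solution from $\tilde x(0)$ is at distance $\delta+O(\delta^2)$ from $\M_\rho$ at any fixed time. Letting $\delta\to0$ contradicts exponential stability.

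Finally, $U^\perp$ is fixed by every symmetry of the law that fixes the plane pointwise. It would thus vanish in dimension four or more, or if the law commuted with reflections.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Agents on a ring do not need to agree on an orientation in order to acquire a regular polygon of prescribed size in space. A common handedness is enough, provided that the formation may drift along its normal.

Several questions remain open. The proof gives no useful bound on the convergence rate, and moderate gains would be needed for an implementation. Collisions are not addressed. We also do not know whether a static frame-free law can bring the polygon to rest if slower than exponential convergence is accepted.

\appendix
\section{Proof of Lemma~\ref{lem:gage}}\label{app:gage}
Let $n_i=d_i\times k_i/|d_i\times k_i|$. Since $d_i\times v_i=(1+\epsilon\alpha_i)\,d_i\times k_i$,
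\begin{equation}\label{eq:exact}
v_i\cdot G_i=a_i(y_i-V)+\tau|d_i\times v_i|\,(1-n\cdot n_i).
\end{equation}
This gives the first inequality of (\ref{eq:gage}) with $\hat V=V$. By (\ref{eq:y}),
\begin{equation}\label{eq:split}
\sum a_i(y_i-V)=\mathcal G+\epsilon\sum S_i\big(\tfrac12\alpha_i^2+\beta_i^2\big)+O(V^{3/2}),
\end{equation}
where $\mathcal G=(1-V)\sum|k_i|^2-\tau\sum|d_i\times k_i|$. By (\ref{eq:comp}), the middle term is at least $c|\xi|^2-CV^2$. The function $\mathcal G$ is smooth and even in $\zeta$, so its quadratic part has no mixed terms.

When $\zeta=0$,
\[
\sum\big(|k_i|^2-\tau|d_i\times k_i|\big)=N\sum\lambda_mh_m|\hat\xi_m|^2,
\]
and $V=\lambda^{-1}\sum h_m|\hat\xi_m|^2$ to second order.

When $\xi=0$, the vector $A$ does not depend on $\zeta$, so $V=\lambda^{-1}\sum\lambda_m|\hat\zeta_m|^2$ to second order. To the same order, (\ref{eq:y}) gives
\[
\sum\big(|k_i|^2-\tau|d_i\times k_i|\big)=\frac N2\sum(\lambda_m^2-\tau^2\Omega_m^2)|\hat\zeta_m|^2 .
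\]
Now $\Omega_m^2=\lambda_m(4-\lambda_m)$, and $\sum|k_i|^2=N\lambda^2$ at $x^*$. Therefore
\[
\frac{\mathcal G}N=\sum_{m=2}^{N-1}(\lambda_m-\lambda)h_m|\hat\xi_m|^2+\sum_{m=2}^{N-2}\lambda_m\Big[\frac{2(\lambda_m-\lambda)}{4-\lambda}-\lambda\Big]|\hat\zeta_m|^2+O(V^{3/2}).
\]
The first sum is nonnegative. In the second, $\lambda_m\ge\lambda_2=\lambda(4-\lambda)$, so each bracket is at least $\lambda(2-\lambda)/(4-\lambda)$. This is positive for $N\ge5$, and the second sum is empty for $N=3$. In these cases (\ref{eq:split}) proves the lemma with $\hat V=V$.

For $N=4$ the bracket is zero, and we use the last term of (\ref{eq:exact}). The heights alternate in sign, so both diagonals are horizontal and $n=n^*$. From $n\cdot k_i=-4\zeta_i$ and $n_i\cdot k_i=0$ we get
\[
1-n\cdot n_i=\tfrac12|n-n_i|^2\ge c|\zeta|^2\quad\text{for every }i .
\]
Hence the first inequality of (\ref{eq:gage}) holds with $\hat V=V-c_0|\zeta|^2$, where $c_0>0$ is small enough that also $\hat V\ge V/2$. This choice adds $c_0|\zeta|^2\sum a_i$ to (\ref{eq:split}), which gives the second inequality. \qed

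\section{Proof of Lemma~\ref{lem:trap}}\label{app:trap}
Write $W_l=W(x(l))$ and $I_l=\int_l^{l+1}\Delta(x(s))\,ds$. Call the values of $W$ on $\{\Delta=0\}$ critical.

By (\ref{eq:slow}), the direction of $e^{-\Gamma tJ}x(t)$ has speed at most $C_0$. By compactness and $\T$-invariance, a small value of $I_l$ therefore forces the direction of $x$ to be close to $\{\Delta=0\}$ throughout $[l,l+1]$, uniformly in $\Gamma$.

Choose $h>0$ so that $I_l\le4h$ forces this distance to be at most $r$, and so that distinct critical values are more than $4h$ apart. Choose $\delta\le h$ so that $I_l\le2\delta$ forces $W_l$ to be within $h$ of a critical value. For large $l$, the sequence $W_l$ rises by at most $\delta$ per step. It falls by at least $\delta$ whenever it is not within $h$ of a critical value. In particular, for each critical value $w$, the inequality $W_l\le w+2h$ persists once it holds.

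Since $W$ is bounded, $W_l$ is within $h$ of some critical value $w$ infinitely often. If it dropped below $w-h$, it would fall until trapped by a lower critical value, and could not return. Hence eventually $w-h\le W_l\le w+2h$. Then $I_l\le3h+\delta\le4h$, as required. \qed

\begin{thebibliography}{99}
\bibitem{Pavone} M. Pavone and E. Frazzoli, Decentralized policies for geometric pattern formation and path coverage, \emph{J. Dyn. Syst. Meas. Control} 129, 2007.
\bibitem{RS} J. L. Ramirez and J.-J. Slotine, Generalized cyclic algorithms for formation acquisition and control, arXiv:1011.6117, 2010.
\bibitem{Singh} S. Singh, E. Schmerling and M. Pavone, Decentralized algorithms for 3D symmetric formations in robotic networks: a contraction theory approach, arXiv:1511.02547, 2015.
\bibitem{Fathian} K. Fathian, S. Safaoui, T. H. Summers and N. R. Gans, Robust 3D distributed formation control with application to quadrotors, arXiv:1809.00093, 2018.
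\bibitem{Lin} Z. Lin, L. Wang, Z. Han and M. Fu, A graph Laplacian approach to coordinate-free formation stabilization for directed networks, \emph{IEEE Trans. Autom. Control} 61, 2016.
\bibitem{ZWG} J. Zhao, Y. Wu and H. Garc\'ia de Marina, Almost-global planar formation control on any connected graph without a common orientation, arXiv:2611.27595, 2026.
\bibitem{Lee} B.-H. Lee and H.-S. Ahn, Formation control and network localization via distributed global orientation estimation in 3-D, arXiv:1708.03591, 2017.
\bibitem{Zhao} S. Zhao, Affine formation maneuver control of multiagent systems, \emph{IEEE Trans. Autom. Control} 63, 2018.
\bibitem{MMD} O. Mirzaeedodangeh, F. Mehdifar and D. V. Dimarogonas, 3D directed formation control with global shape convergence using bispherical coordinates, arXiv:2403.13609, 2024.
\bibitem{Chow} B. Chow and D. Glickenstein, Semidiscrete geometric flows of polygons, \emph{Amer. Math. Monthly} 114, 2007.
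\bibitem{GL} D. Glickenstein and J. Liang, Asymptotic behavior of $\beta$-polygon flows, arXiv:1610.03598, 2016.
\bibitem{FTT} K. Fan, O. Taussky and J. Todd, An algebraic proof of the isoperimetric inequality for polygons, \emph{J. Washington Acad. Sci.} 45, 1955.
\bibitem{Hoffmann} T. Hoffmann, Discrete Hashimoto surfaces and a doubly discrete smoke-ring flow, in \emph{Discrete Differential Geometry}, Birkh\"auser, 2008.
\bibitem{Gage} M. E. Gage, An isoperimetric inequality with applications to curve shortening, \emph{Duke Math. J.} 50, 1983.
\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.
\bibitem{MM} M. Malisoff and F. Mazenc, \emph{Constructions of Strict Lyapunov Functions}, Springer, 2009.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Springer, 1977.
\end{thebibliography}

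\end{document}
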